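\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The periodic Benney system]{A short proof of well-posedness and stability for the periodic Benney system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35A01, 35B35}
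\keywords{Benney system, well-posedness, normal form, dnoidal waves}

\begin{document}

\begin{abstract}
Angulo, Corcho and Hakkaev used Bourgain spaces to prove that the periodic Benney system is locally well-posed in $H^r\times H^s$ for $\max\{0,r-1\}\le s\le\min\{r,2r-1\}$. We give a short proof of their whole theorem, including the endpoint $H^{1/2}\times L^2$. The coupling terms are handled by one integration by parts in time and one discrete Cauchy--Schwarz inequality, and uniqueness holds among all continuous solutions. We also prove their orbital stability theorem for dnoidal waves without spectral theory and without their additional restriction on the parameters.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Benney's model \cite{Benney} for the resonant interaction of a short wave, with complex envelope $u$, and a real long wave $v$:
\begin{equation}\label{benney}
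\begin{cases}
iu_t+u_{xx}=uv+\beta|u|^2u,\\
v_t=(|u|^2)_x,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0.
\end{cases}
\end{equation}
Here $\beta\in\R$ and the functions are $L$-periodic in $x$. Replacing $(u,v)$ by $(\lambda^{3/2}u,\lambda^2v)(\lambda x,\lambda^2t)$ turns $(L,\beta)$ into $(L/\lambda,\beta/\lambda)$, so for the Cauchy problem we may work on $\T=\R/2\pi\Z$. We write $f_n$ for the Fourier coefficients of $f$, and
\[
\jb n=1+|n|,\qquad \|f\|_s^2=\sum_{n\in\Z}\jb n^{2s}|f_n|^2 .
\]
The conserved quantities, defined on the energy space $H^1\times L^2$, are
\[
E_1=\int|u|^2,\quad
E_2=\int |u_x|^2+v|u|^2+\tfrac\beta2|u|^4,\quad
E_3=\int v^2+2\im(u\bar u_x).
\]

\subsection{Some earlier results}
On the line, the Cauchy problem was studied in \cite{TH,GTV,BOP} and the stability of solitary waves in \cite{Laurencot}. The periodic theory is due to Angulo, Corcho and Hakkaev \cite{ACH}. Their proof of local well-posedness, the only one we know, rests on four bilinear estimates in Bourgain spaces, obtained by splitting according to frequencies and modulations. It also uses Bourgain's trilinear estimate and time localization lemmas. Their proof of the stability of dnoidal waves uses the spectrum of a Lam\'e operator and a Grillakis--Shatah--Strauss determinant. Hakkaev, Stanislavova and Stefanov \cite{HSS} later proved \emph{spectral} stability for all values of the parameters. The paper \cite{ACH} also shows ill-posedness for $r<0$, $\beta\ne0$ by a short computation with plane waves, which we do not revisit.

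\subsection{Main results in the periodic case}
Fix $\eta\in C_0^\infty(\R)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $\eta_T(t)=\eta(t/T)$. The spaces $X^r$ and $Y^s$ of \cite{ACH} have the norms
\[
\|f\|_{Y^s}=\|\jb n^s\jb\tau^{1/2}\widehat f\,\|_{\ell^2_nL^2_\tau}+\|\jb n^s\widehat f\,\|_{\ell^2_nL^1_\tau},
\qquad \|f\|_{X^r}=\|e^{-it\p_x^2}f\|_{Y^r},
\]
where $\widehat f(n,\tau)$ is the space-time Fourier transform. We need them only to state and check assertion (a) below.

\begin{theorem}[Local well-posedness]\label{local}
Suppose that
\begin{equation}\label{range}
\max\{0,r-1\}\le s\le\min\{r,2r-1\}.
\end{equation}
For each $\rho>0$ there is $T>0$ such that, whenever $\|u_0\|_r+\|v_0\|_s\le\rho$, the system \eqref{benney} has a solution $(u,v)\in C([-2T,2T];H^r\times H^s)$. Moreover:
\begin{enumerate}
\item[(a)] $(\eta_Tu,\eta_Tv)\in X^r\times Y^s$;
\item[(b)] the map $(u_0,v_0)\mapsto(u,v)$ is Lipschitz from this ball of data into the space $C([-2T,2T];H^r\times H^s)$;
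\item[(c)] on any interval $J\ni0$, the system has at most one distributional solution in $C(J;H^r\times H^s)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{ACH}, where uniqueness is obtained in the class (a).

The idea is as follows. Under \eqref{range} the quadratic terms lose at most one derivative. After an integration by parts in time, they leave a boundary term which \emph{gains} one derivative, while its time derivative loses one. On a short interval such a function is small at the regularity of the data, and this closes a contraction argument.

Integration by parts in time is the normal form method of Shatah \cite{Shatah}, in the form developed on the torus by Babin, Ilyin and Titi \cite{BIT} and by Kwon and Oh \cite{KO}. The closest uses we know concern the periodic Zakharov system. Erdo\u gan and Tzirakis \cite{ET} combine it with Bourgain spaces to prove smoothing, and Kishimoto \cite{Kishimoto} iterates it infinitely often to prove unconditional uniqueness. We use it once, with no frequency cutoff. Since the time derivative is part of our norm, we never substitute the equation into itself, and no terms of higher degree appear.

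We turn to travelling waves of period $L$. Let $K=K(\kappa)$ and $E=E(\kappa)$ be the complete elliptic integrals. For $0<\kappa<1$ put
\begin{equation}\label{phi}
\phi_\kappa(x)=\frac{2\sqrt2K}{L}\dn\Bigl(\frac{2Kx}{L};\kappa\Bigr),\qquad \sigma=\frac{4K^2(2-\kappa^2)}{L^2}.
\end{equation}
Let $c>0$ satisfy $cL\in4\pi\mathbb N$ and $\gamma:=1/c-\beta>0$, and set
\begin{equation}\label{wave}
\Phi(x)=\gamma^{-1/2}e^{icx/2}\phi_\kappa(x),\qquad \Psi=-|\Phi|^2/c,\qquad \omega=-\sigma-c^2/4 .
\end{equation}
Then $(e^{-i\omega t}\Phi(x-ct),\Psi(x-ct))$ solves \eqref{benney}. These are the dnoidal waves of \cite{ACH}, parametrized by $\kappa$ instead of $\omega$.

\begin{definition}[Orbital stability]
The wave $(\Phi,\Psi)$ is \emph{orbitally stable} if for each $\varepsilon>0$, all solutions starting close enough to $(\Phi,\Psi)$ in $H^1\times L^2$ remain, for all $t\in\R$, within distance $\varepsilon$ of the orbit
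\[
\Omega=\{(e^{i\theta}\Phi(\cdot+x_0),\Psi(\cdot+x_0)):\theta,x_0\in\R\}.
\]
\end{definition}

\begin{theorem}[Stability]\label{stability}
Every wave \eqref{wave} is orbitally stable.
\end{theorem}

In \cite[Theorem 1.5]{ACH} this is proved when $\beta\le0$ or $8\beta\sigma\le3c(1-\beta c)^2$. We complete a square in the conserved quantities, a familiar device for Zakharov-type systems which \cite{ACH} applies to the Hessian. This reduces the problem to the variational characterization of $\phi_\kappa$ by Gustafson, Le Coz and Tsai \cite{GLT}, of which we include a proof. We conclude with the argument of Cazenave and Lions \cite{CL}.

\section{Local theory}

Assume \eqref{range}, so that $r\ge1/2$. Implicit constants depend only on $r,s,\beta$. Let $\cH^j=H^{r+j}\times H^{s+j}$, with Hilbert norm $|\cdot|_j$; for now both components may be complex. For $z=(u,v)$ and $y=(f,g)$ put
\begin{gather*}
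U(t)z=(e^{it\p_x^2}u,v),\qquad Dz=(u_t-iu_{xx},v_t)=U(t)\p_tU(-t)z,\\
Q(z,y)=(-iug,\p_x(u\bar f)),\qquad F(z)=(-i\beta|u|^2u,0).
\end{gather*}
The group $U(t)$ is unitary on each $\cH^j$, and \eqref{benney} reads $Dz=Q(z,z)+F(z)$.

\subsection{Periodic bilinear estimates}
We have $Q=\sum_{n,m}Q_{n,m}$, where
\[
Q_{n,m}(z,y)=\bigl(-iu_mg_{n-m}e^{inx},\ i(m-n)u_m\overline{f_n}\,e^{i(m-n)x}\bigr).
\]
For time-dependent $z$ and $y$, the product rule gives the same phase in both components:
\begin{equation}\label{leibniz}
DQ_{n,m}(z,y)=i(n^2-m^2)Q_{n,m}(z,y)+Q_{n,m}(Dz,y)+Q_{n,m}(z,Dy).
\end{equation}
Accordingly, we define
\[
R=\sum_{n^2=m^2}Q_{n,m},\qquad B=\sum_{n^2\ne m^2}\frac{Q_{n,m}}{i(n^2-m^2)} .
\]
Throughout, $M=\min\{\jb n,\jb m\}$ and $N=\max\{\jb n,\jb m\}$.

\begin{lemma}\label{sum}
For nonnegative sequences $a,b,c$,
\[
\sum_{n,m}\Bigl(\frac1M+\frac1{1+N-M}\Bigr)a_nb_mc_{n-m}\lesssim\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2}.
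\]
\end{lemma}

\begin{proof}
Since $N-M=\min\{|n-m|,|n+m|\}$, the kernel is at most the sum of $\jb\ell^{-1}$ over $\ell\in\{n,m,n-m,n+m\}$. For the last three choices of $\ell$, Cauchy--Schwarz bounds the corresponding sum by
\[
\Bigl(\sum_{n,m}a_n^2\jb\ell^{-2}\Bigr)^{1/2}\Bigl(\sum_{n,m}b_m^2c_{n-m}^2\Bigr)^{1/2}\lesssim\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2}.
\]
For $\ell=n$, exchange the roles of $a$ and $b$.
\end{proof}

\begin{lemma}\label{bilinear}
The series defining each Fourier coefficient of $Q$, $R$ and $B$ converge absolutely, and
\begin{gather*}
|Q(z,y)|_{-1}+|R(z,y)|_0+|B(z,y)|_1\lesssim|z|_0|y|_0,\\
|B(z,y)|_0\lesssim\min\{|z|_{-1}|y|_0,\ |z|_0|y|_{-1}\}.
\end{gather*}
\end{lemma}

\begin{proof}
Take absolute values and use duality. Each estimate then becomes a bound for a sum as in Lemma \ref{sum}, and we only have to compare kernels. If all three functions are measured in $\cH^0$, the two components of $Q$ have the kernels
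\begin{align*}
\frac{\jb n^r}{\jb m^r\jb{n-m}^s}&\le\Bigl(\frac{\jb n}M\Bigr)^{r-s}\le\frac{\jb n}M,\\
\frac{|n-m|\jb{n-m}^s}{N^rM^r}&\lesssim\frac{\jb{n-m}}{M^{2r-s}}\le\frac{\jb{n-m}}M .
\end{align*}
The first line uses $\jb{n-m}\ge\jb n/M\ge1$ and $s\ge\max\{0,r-1\}$. The second uses $\jb{n-m}\le2N$ and $0\le s\le\min\{r,2r-1\}$. Thus both kernels are $\lesssim\jb k/M\lesssim N/M$, where $k$ is the frequency of the output.

For $Q$ measured in $\cH^{-1}$ we divide by $\jb k$, and the kernel is $\lesssim1/M$. For $R$ we have $N=M$, so the kernel is $\lesssim1=1/(1+N-M)$. For $B$ we have $N-M\ge1$ and
\[
|n^2-m^2|=(|n|+|m|)(N-M)\ge\tfrac12N(N-M).
\]
Each of the three estimates for $B$ shifts one Sobolev index by one, which costs a factor at most $2N$. Their kernels are therefore
\[
\lesssim\frac{N}{|n^2-m^2|}\cdot\frac NM\le\frac{2N}{M(N-M)}=\frac2M+\frac2{N-M}.
\]
Lemma \ref{sum} applies in every case.
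\end{proof}

\subsection{Proof of the local theorem}
Let $J\ni0$ be a compact interval of length $\delta\le1$. Time norms are taken over $J$, and
\[
Ih(t)=\int_0^tU(t-t')h(t')\,dt' .
\]
We use the Banach spaces $\cZ\subset\cW\subset C(J;\cH^0)$ with norms
\[
\|z\|_{\cW}=\|z\|_{L^\infty\cH^0}+\|Dz\|_{L^2\cH^{-1}},\qquad
\|z\|_{\cZ}=\|z\|_{\cW}+\|z\|_S ,
\]
where $\|(u,v)\|_S=\|u\|_{L^4_tL^\infty_x}$. The term $\|z\|_S$ is there for the cubic term at $r=1/2$. If $r>1/2$ or $\beta=0$, then $F$ is Lipschitz on bounded subsets of $\cH^0$, and one can work in $\cW$ alone.

\begin{lemma}\label{cubic}
We have
\begin{gather}
\|U(t)z_0+Ih\|_S\lesssim|z_0|_0+\|h\|_{L^1\cH^{-1/6}},\label{strichartz}\\
|F(z)-F(y)|_{-1/6}\lesssim(|z|_0+|y|_0)^2|z-y|_0,\label{F1}\\
\|F(z)-F(y)\|_{L^2\cH^0}\lesssim(\|z\|_{\cZ}+\|y\|_{\cZ})^2\|z-y\|_{\cZ}.\label{F2}
\end{gather}
\end{lemma}

\begin{proof}
We recall Zygmund's argument \cite{Zygmund}. In the expansion
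\[
|e^{it\p_x^2}f|^2=\|f\|_0^2+\sum_{n\ne m}f_m\overline{f_n}\,e^{i(m-n)x+i(n^2-m^2)t}
\]
the exponentials are distinct nontrivial characters of $\T^2$. Parseval's identity gives $\|e^{it\p_x^2}f\|_{L^4(\T^2)}\lesssim\|f\|_0$, and Sobolev embedding then gives $\|e^{it\p_x^2}f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{1/3}$. Since $r-\frac16\ge\frac13$, Minkowski's inequality yields \eqref{strichartz}.

The other two bounds come from the standard product rules
\begin{align*}
\|fg\|_c&\lesssim\|f\|_a\|g\|_b\qquad(0\le c\le\min\{a,b\},\ a+b-c>\tfrac12),\\
\|fg\|_r&\lesssim\|f\|_{L^\infty}\|g\|_r+\|f\|_r\|g\|_{L^\infty}.
\end{align*}
The first gives $H^r\cdot H^r\subset H^{r-1/12}$ and $H^{r-1/12}\cdot H^r\subset H^{r-1/6}$, hence \eqref{F1}. By the second, a triple product is bounded in $L^2_tH^r$ by placing one factor in $L^\infty_tH^r$ and the other two in $L^4_tL^\infty_x$, and summing over the three choices. This gives \eqref{F2}.
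\end{proof}

\begin{lemma}[Integration by parts]\label{parts}
For $z,y\in\cW$ we can write $IQ(z,y)=P+IG$, with $P\in C(J;\cH^1)$ and
\begin{equation}\label{PG}
\|P\|_{L^\infty\cH^1}+\|DP\|_{L^2\cH^{-1}}+\|G\|_{L^2\cH^0}\lesssim\|z\|_{\cW}\|y\|_{\cW}.
\end{equation}
Moreover,
\begin{equation}\label{small}
\|IQ(z,y)\|_{\cZ}\lesssim\delta^{1/4}\|z\|_{\cW}\|y\|_{\cW}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|z\|_{\cW}=\|y\|_{\cW}=1$. The Fourier coefficients of $z$ and $y$ are absolutely continuous in $t$, so \eqref{leibniz} holds almost everywhere. For $n^2\ne m^2$, divide it by $i(n^2-m^2)$ and apply $I$, using $IDh=h-U(t)h(0)$. Then sum over $n,m$, as Lemma \ref{bilinear} and Fubini's theorem allow. We obtain $IQ(z,y)=P+IG$ with
\begin{align*}
P(t)&=B(z(t),y(t))-U(t)B(z(0),y(0)),\\
G&=R(z,y)-B(Dz,y)-B(z,Dy).
\end{align*}
Since $DP=Q(z,y)-G$, Lemma \ref{bilinear} gives \eqref{PG}.

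Each Fourier coefficient $p$ of either component of $P$ satisfies $p(0)=0$ and $\p_t|p|^2=2\re(\bar pq)$, where $q$ is the corresponding coefficient of $DP$. Integrating, summing and using Cauchy--Schwarz, we get the Lions--Magenes type bound
\[
|P(t)|_0^2\le2\|P\|_{L^2\cH^1}\|DP\|_{L^2\cH^{-1}}\lesssim\delta^{1/2}.
\]
Also $\|P\|_S\lesssim\delta^{1/4}$, because $H^{r+1}\subset L^\infty$. By \eqref{strichartz},
\[
\|IG\|_{L^\infty\cH^0}+\|IG\|_S\lesssim\|G\|_{L^1\cH^0}\lesssim\delta^{1/2}.
\]
Finally, $DIQ(z,y)=Q(z,y)$ has norm $\lesssim\delta^{1/2}$ in $L^2\cH^{-1}$. This proves \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $z_0=(u_0,v_0)$ and $\cN(z)=IQ(z,z)+IF(z)$. We solve
\begin{equation}\label{duhamel}
z=U(t)z_0+\cN(z).
\end{equation}
Lemma \ref{cubic} gives $\|U(t)z_0\|_{\cZ}\le C_0|z_0|_0$. It also gives
\[
\|IF(z)-IF(y)\|_{\cZ}\lesssim\delta^{1/2}(\|z\|_{\cZ}+\|y\|_{\cZ})^2\|z-y\|_{\cZ};
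\]
here \eqref{F1} bounds the $L^2\cH^{-1}$ part of the norm, and \eqref{strichartz} and \eqref{F2} bound the rest. Since $Q$ is bilinear over $\R$, it follows from \eqref{small} that
\begin{equation}\label{contraction}
\|\cN(z)-\cN(y)\|_{\cZ}\le C\delta^{1/4}(a+a^2)\|z-y\|_{\cZ}
\quad\text{if }\|z\|_{\cZ},\|y\|_{\cZ}\le a .
\end{equation}

\emph{Existence and} (b). Take $a=2C_0\rho$ and $J=[-2T,2T]$, with $T\le1/4$ so small that the factor in \eqref{contraction} is at most $1/2$. Since $\cN(0)=0$, the right side of \eqref{duhamel} is a contraction of the ball of radius $a$ in $\cZ$. Its fixed point depends on $z_0$ with Lipschitz constant $2C_0$. The component $v=v_0+\int_0^t(|u|^2)_x\,dt'$ is real.

\emph{Proof of} (c). Let $z\in C(J;\cH^0)$ be a distributional solution, with $J$ as at the start of this subsection. By Lemma \ref{bilinear} and \eqref{F1}, $Dz\in C(J;\cH^{-1})$. So $z\in\cW$ and \eqref{duhamel} holds. By Lemma \ref{parts},
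\begin{equation}\label{split}
z=P+z^\flat,\qquad z^\flat=U(t)z_0+I(G+F(z)).
\end{equation}
Now \eqref{strichartz}, \eqref{F1} and \eqref{PG} show that $z\in\cZ$. The $\cZ$ norm does not increase when $J$ shrinks, so by \eqref{contraction} two solutions with the same data agree near $t=0$. By translation in time, the set of times at which they agree is open. It is also closed, which proves (c) on any interval.

\emph{Proof of} (a). For $\lambda\ge1$ we have $\jb\tau\lesssim\lambda+\tau^2/\lambda$ and $\int_\R(\lambda+\tau^2/\lambda)^{-1}d\tau=\pi$. So Plancherel and Cauchy--Schwarz give, for $p\in H^1(\R)$,
\[
\|\jb\tau^{1/2}\widehat p\,\|_{L^2}^2+\|\widehat p\,\|_{L^1}^2\lesssim\lambda\|p\|_{L^2}^2+\lambda^{-1}\|p'\|_{L^2}^2 .
\]
Apply this with $\lambda=\jb n^{2j}$ to the $n$th Fourier coefficients of $U(-t)h(t)$, and sum with the Sobolev weights. The result is
\[
\|h\|_{X^r\times Y^s}\lesssim\|h\|_{L^2(\R;\cH^j)}+\|Dh\|_{L^2(\R;\cH^{-j})},\qquad j=0,1 .
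\]
In \eqref{split}, the right side is finite for $h=\eta_TP$ with $j=1$, by \eqref{PG}. It is finite for $h=\eta_Tz^\flat$ with $j=0$, because $Dz^\flat=G+F(z)\in L^2\cH^0$ by \eqref{PG} and \eqref{F2}.
\end{proof}

\section{Periodic travelling waves as minimizers}

From now on the period is $L$. Recall that $\dn(\cdot\,;\kappa)$ solves $y''=(2-\kappa^2)y-2y^3$ with $y(0)=1$ and $y'(0)=0$. Its minimal period is $2K$, and $\int_0^{2K}\dn^2=2E$. Hence $\phi_\kappa''=\sigma\phi_\kappa-\phi_\kappa^3$, and
\[
\mu(\kappa):=\int_0^L\phi_\kappa^2=\frac{8KE}L .
\]
Let $\Delta(\theta)=(1-\kappa^2\sin^2\theta)^{1/2}$. Then $K=\int_0^{\pi/2}\Delta^{-1}$ and $E=\int_0^{\pi/2}\Delta$, so
\[
KE=\iint_{0<\theta<\theta'<\pi/2}\Bigl(\frac{\Delta(\theta')}{\Delta(\theta)}+\frac{\Delta(\theta)}{\Delta(\theta')}\Bigr)d\theta\,d\theta' .
\]
The ratio $\Delta(\theta')/\Delta(\theta)$ decreases strictly from $1$ as $\kappa$ increases from $0$. Therefore $\mu$ is strictly increasing and $\mu(\kappa)>2\pi^2/L$.

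We shall use the functional
\[
\cE(f)=\int_0^L|f'|^2-\tfrac12|f|^4
\]
and the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{L^4}^4\le C_L\|f\|_{L^2}^3\|f\|_{H^1}.
\end{equation}
The following result is from \cite[Section 3.2]{GLT}. We follow the outline of the proof there, with explicit competitors in place of Sturm--Liouville theory.

\begin{proposition}\label{min}
Let $f_j\in H^1$ satisfy $\int|f_j|^2\to\mu(\kappa)$ and $\limsup\cE(f_j)\le\cE(\phi_\kappa)$. Then a subsequence converges in $H^1$ to $e^{i\theta}\phi_\kappa(\cdot+x_0)$ for some $\theta,x_0\in\R$.
\end{proposition}

\begin{proof}
By \eqref{GN} and the compactness of $H^1\subset L^\infty$, the functional $\cE$ attains its minimum under the constraint $\int|f|^2=\mu(\kappa)$. Let $f$ be a minimizer. Then $g=|f|$ is one too, so $g''=\sigma'g-g^3$ for some $\sigma'\in\R$. A zero of $g$ would be a double zero, so $g>0$ by uniqueness for this ODE. Since $\cE(f)=\cE(g)+\int g^2|(f/g)'|^2$, we get $f=e^{i\theta}g$ with $\theta$ constant.

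Suppose $g$ is a constant $a$, so that $a^2=\mu(\kappa)/L>2\pi^2/L^2$. The function $(a^2-\varepsilon^2/2)^{1/2}+\varepsilon\cos(2\pi x/L)$ satisfies the constraint, and its energy is
\[
\cE(a)+L\varepsilon^2(2\pi^2/L^2-a^2)+O(\varepsilon^4)<\cE(a)
\]
for small $\varepsilon\neq0$. So $g$ is not constant. If $g$ had period $L/l$ for an integer $l\ge2$, then $g(x/l)$ would have the same $L^2$ and $L^4$ norms and smaller energy. So the minimal period of $g$ is $L$.

Let $\eta_1=\max g$, $\eta_2=\min g$ and $k^2=1-\eta_2^2/\eta_1^2$, with $k\in(0,1)$. Evaluating the first integral $(g')^2-\sigma'g^2+g^4/2$ at the two extrema gives $2\sigma'=\eta_1^2(2-k^2)$. By ODE uniqueness, $g$ is a translate of $\eta_1\dn(\eta_1x/\sqrt2;k)$. The value of the minimal period shows that this function is $\phi_k$, and $\mu(k)=\mu(\kappa)$ forces $k=\kappa$. Thus the minimizers are exactly the functions $e^{i\theta}\phi_\kappa(\cdot+x_0)$.

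Finally, $(f_j)$ is bounded in $H^1$ by \eqref{GN}. A subsequence converges weakly in $H^1$, and uniformly, to some $f$ satisfying the constraint. We have
\[
\cE(\phi_\kappa)\le\cE(f)\le\liminf\cE(f_j)\le\limsup\cE(f_j)\le\cE(\phi_\kappa).
\]
So $f$ is a minimizer and $\|f_j'\|_{L^2}\to\|f'\|_{L^2}$, which makes the convergence strong.
\end{proof}

\section{Stability of travelling waves}

Let $cL\in4\pi\mathbb N$, $c>0$, and $\gamma=1/c-\beta$. The function $w=e^{-icx/2}u$ is $L$-periodic, and expanding the squares shows that
\begin{equation}\label{square}
E_2+\frac c2E_3+\frac{c^2}4E_1=\int_0^L|w_x|^2-\frac\gamma2|w|^4+\frac c2\Bigl(v+\frac{|u|^2}c\Bigr)^2 .
\end{equation}

\begin{lemma}\label{global}
Solutions with data in $H^1\times L^2$ are global and conserve $E_1,E_2,E_3$.
\end{lemma}

\begin{proof}
Use Theorem \ref{local} with $(r,s)=(1,0)$, and suppose first that the data lie in $H^2\times H^1$. Applying (b) to the data and their translates in $x$ bounds the difference quotients of the solution. Hence $(u,v)\in L^\infty_t(H^2\times H^1)$ and $u_t\in L^\infty_tL^2$, which justifies the following computation. With $V=v+\beta|u|^2$ we have $iu_t=Vu-u_{xx}$, and so
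\begin{gather*}
\dot E_1=2\re\int\bar uu_t=0,\qquad
\dot E_2=\int|u|^2(|u|^2)_x+2\re\int i|u_t|^2=0,\\
\dot E_3=2\int vv_t+4\im\int u_t\bar u_x=2\int(v-V)(|u|^2)_x=0 .
\end{gather*}
Density and (b) extend these laws to all data in $H^1\times L^2$. By \eqref{GN} and \eqref{square} with $c=4\pi/L$, they bound the $H^1\times L^2$ norm of the solution, so the local theorem can be iterated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Otherwise there are solutions $(u_j,v_j)$ whose data tend to $(\Phi,\Psi)$, and times $t_j$, such that $(u_j,v_j)(t_j)$ stays at distance at least $\varepsilon>0$ from $\Omega$. Put
\[
f_j=\gamma^{1/2}e^{-icx/2}u_j(t_j),\qquad q_j=v_j(t_j)+|u_j(t_j)|^2/c .
\]
By Lemma \ref{global} and \eqref{square},
\[
\int_0^L|f_j|^2\to\mu(\kappa),\qquad \cE(f_j)+\frac{c\gamma}2\|q_j\|_{L^2}^2\to\cE(\phi_\kappa).
\]
Since $c\gamma>0$, Proposition \ref{min} gives $f_j\to e^{i\theta}\phi_\kappa(\cdot+x_0)$ in $H^1$ along a subsequence. Then $\cE(f_j)\to\cE(\phi_\kappa)$, and so $q_j\to0$ in $L^2$. It follows that
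\[
(u_j,v_j)(t_j)\to\bigl(e^{i(\theta-cx_0/2)}\Phi(\cdot+x_0),\Psi(\cdot+x_0)\bigr)\in\Omega
\]
in $H^1\times L^2$, a contradiction.
\end{proof}

\end{document}
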